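# A bound on chaos in driven conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum out-of-time-order correlator (OTOC) of a unitary two-dimensional CFT driven by its stress tensor, with arbitrary smooth profiles and arbitrary time dependence. We express the OTOC exactly through two cross ratios and an integer that counts light-cone crossings. We then prove a bound on its growth, without a large-$c$ expansion or an assumption of vacuum-block dominance. The bound gives $\lambda_{\rm L}\le\min(\lambda,\bar\lambda)$, where $\lambda$ and $\bar\lambda$ are the rates at which the drive focuses the two families of light rays. It covers periodic, quasi-periodic and random drives, and is saturated at large $c$ in theories without extra currents. The crossing number is invisible in the stroboscopic Möbius matrix, but it grows linearly in time for every periodic drive with positive profiles. For such drives the fixed points do not block scrambling. The known exponential, quadratic and oscillatory growth laws become $ne^{\lambda nT}$, $n^3$ and $n$, where $n$ counts drive cycles.

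## 1. Introduction

Driven many-body systems are rarely solvable. Two-dimensional CFTs with a modulated energy density are an exception, because their time evolution is a conformal transformation. Periodic drives of this kind have a heating phase and a non-heating phase [1]. The solution extends to quasi-periodic and random sequences [2] and to arbitrary smooth profiles [3].

Energy growth does not distinguish chaotic theories from integrable ones. For that one uses the OTOC. In equilibrium its growth rate obeys $\lambda_{\rm L}\le2\pi/\beta$ [4], and large-$c$ CFTs attain this value [5].

Das, Ezhuthachan, Kundu, Porey, Roy and Sengupta [6] computed the OTOC for periodic $sl(2,\mathbb R)$ drives, assuming dominance of the large-$c$ vacuum block. They found exponential growth in the heating phase, quadratic growth on the phase boundary and oscillations in the non-heating phase. The exponential growth required both operators to lie on the same side of the fixed points. Lapierre, Numasawa, Neupert and Ryu [7] identified the exponent with $2\pi$ times the temperature of a Floquet horizon, and extended the calculation to general profiles. Bulk derivations appear in [8], and time-dependent heavy states are treated in [9].

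These works compute an exponent in a particular class of models. We know of no inequality that limits the exponent in a general driven CFT. The analogous question for quenches is raised in [10]. In addition, the calculations in [6, 7] depend only on the stroboscopic map of the circle, which does not record how often a light ray has gone around it.

We address both points. Our results are the following.

1. For any drive and any unitary compact CFT, the OTOC equals the vacuum four-point function on a sheet labelled by an integer $k(t)$. See (3.4).

2. The OTOC $F$ obeys
$$|F(t)-1|\le\frac{256\,(1+h_V)\,k(t)^2\,\varepsilon}{\max(\tau,\bar\tau)} .$$
Here $\tau,\bar\tau$ are cross ratios fixed by the drive, and $\varepsilon$ measures the failure of factorization in the undriven theory. It follows that $\lambda_{\rm L}\le\min(\lambda,\bar\lambda)$. A version for smeared operators is proved in Appendix B.

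3. The sector that focuses more slowly limits the exponent. In particular, a drive acting on one chirality can heat the system exponentially but cannot make the OTOC grow exponentially.

4. In theories without extra currents, vacuum-block dominance holds on every sheet when the operators are split along a light ray. At large $c$ the exponent then saturates the bound.

5. For the two-step drive of [6], $k=2n$ wherever the operators are placed. The large-$c$ OTOC therefore grows on both sides of the fixed points, and the Ising spin OTOC cycles with period four.

The proof of the bound uses the maximum-principle strategy of [4] and the positivity arguments of [11]. The role of the larger cross ratio parallels the velocity-dependent bound of [12]. The use of Vitali's theorem to carry a light-cone limit to other sheets is taken from [13]. The sheets reached on the undriven cylinder are studied in [14].

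Section 2 describes the evolution. Section 3 derives the exact formula, the bound and its saturation. Section 4 compares with gravity, and Section 5 lists what remains open. The appendices treat the Ising model and smeared operators.

## 2. Driven CFTs on the cylinder: the set-up

We take a unitary compact CFT with integer spins on a circle of length $2\pi$, with light-cone coordinates $u=t+x$ and $\bar u=t-x$. The probes $V,W$ are Hermitian scalar primaries with weights $(h_V,h_V)$ and $(h_W,h_W)$. Two operators commute when their separation satisfies $0<u<2\pi$ and $-2\pi<\bar u<0$, up to shifts by $(2\pi,-2\pi)$.

### 2.1 Time evolution under a general drive

The Hamiltonian is
$$H(t)=\frac1{2\pi}\int_0^{2\pi}du\,\big[v(u,t)\,T(u)+\bar v(u,t)\,\bar T(u)\big].\tag{2.1}$$
The real profiles $v,\bar v$ are smooth and periodic in $u$, piecewise continuous in $t$, and uniformly bounded. The undriven theory has $v=\bar v=1$. A primary of weight $h$ evolves as [3, 15]
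$$U^\dagger(t)\,O(u,\bar u)\,U(t)=\big[f_t'(u)\bar f_t'(\bar u)\big]^{h}\,O\big(f_t(u),\bar f_t(\bar u)\big),\qquad \partial_tf_t=v\,\partial_uf_t ,\tag{2.2}$$
with $f_0(u)=u$, and similarly for $\bar f_t$.

The map $f_t$ is an increasing function on the real line with $f_t(u+2\pi)=f_t(u)+2\pi$. It cannot be reduced modulo $2\pi$. Indeed, integer spin gives
$$Z\equiv e^{2\pi iL_0}=e^{2\pi i\bar L_0},\qquad O(u+2\pi m,\bar u+2\pi\bar m)=Z^{m+\bar m}\,O(u,\bar u)\,Z^{-m-\bar m}.\tag{2.3}$$
The operator $Z$ commutes with all Virasoro generators, but in general not with $O$.

For a drive of period $T$ we have $f_{nT}=g^n$ with $g=f_T$. The rotation number is $\rho=\lim g^n(u)/2\pi n$, and $\bar\rho$ is defined likewise. If $v$ and $\bar v$ are positive, then $g(u)-u$ has a positive minimum, so $\rho>0$. In the same way $\bar\rho>0$.

### 2.2 Time evolution under the two-step drive

The discrete protocol of [6] applies $v=\bar v=1$ for a time $\pi$, followed by $v=\bar v=1-\tanh(2\phi)\cos u$ for a time $\pi\cosh2\phi$, with $\phi>0$.

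The first step translates $u$ by $\pi$. The second lasts half a period of its flow, so it sends $0\to\pi$ and $\pi\to2\pi$. Its derivative at $0$ is $v(\pi)/v(0)=e^{4\phi}$. Both steps are Möbius maps, and therefore
$$g=\bar g=2\pi+g_0,\qquad \tan\frac{g_0(u)}2=e^{4\phi}\tan\frac u2,\qquad g_0(0)=0.\tag{2.4}$$
The Möbius matrix records only $g_0$. The full evolution carries an operator at $x$ to the position $g_0^n(x)$ and to the global time $2\pi n$.

## 3. Four-point functions in driven CFTs

### 3.1 An exact 4pt OTOC

Complex times are not available for a general smooth drive, so we regulate by real point splitting. Choose a small diamond $I\times\bar I$, with $I=(a,b)$ and $\bar I=(\bar a,\bar b)$. Put $V_L$ and $V_R$ at its spatial corners $(a,\bar b)$ and $(b,\bar a)$. Place $W_L,W_R$ in the same way on a diamond $J\times\bar J$. We study the OTOC and the squared commutator
$$F(t)=\frac{\langle W_L(t)V_RW_R(t)V_L\rangle}{\mathcal N},\qquad C(t)=-\frac{\langle[W_L(t),V_R]\,[W_R(t),V_L]\rangle}{\mathcal N},\tag{3.1}$$
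where $\mathcal N=\langle W_L(t)W_R(t)\rangle\langle V_RV_L\rangle$. The Jacobians in (2.2) cancel in these ratios.

Write $J_t=f_t(J)=(a',b')$ and $\bar J_t=\bar f_t(\bar J)$. We exclude the times at which a light ray from one diamond meets the other. Thus the closures of $J_t$ and $I$ are disjoint modulo $2\pi$, and so are those of $\bar J_t$ and $\bar I$. There are then unique integers $m,\bar m$ with
$$J_t-2\pi m\subset(b,a+2\pi),\qquad \bar J_t-2\pi\bar m\subset(\bar b-2\pi,\bar a).$$
The *crossing number* is $k=m+\bar m$. We define $\tau>0$ by
$$1-e^{-\tau}=\frac{\sin\frac{b-a}2\,\sin\frac{b'-a'}2}{\sin\frac{a'-a}2\,\sin\frac{b'-b}2},\tag{3.2}$$
and $\bar\tau$ by the same formula with bars.

Next, let $|j\rangle$ run over an orthonormal basis of states with weights $(h_j,\bar h_j)$. Set $E_j=h_j-h_V-h_W$ and $\bar E_j=\bar h_j-h_V-h_W$, and define
$$G_k(\tau,\bar\tau)=\big[(1-e^{-\tau})(1-e^{-\bar\tau})\big]^{2h_V}\sum_j|\langle j|V|W\rangle|^2\,e^{-\tau E_j-\bar\tau\bar E_j}\,e^{2\pi ikE_j}.\tag{3.3}$$
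The sum converges absolutely for $\operatorname{Re}\tau,\operatorname{Re}\bar\tau>0$. The function $G_0$ is the normalized four-point function at spacelike separation, and $G_k(\tau,\bar\tau)=G_0(\tau-2\pi ik,\bar\tau)$. We claim that
$$\boxed{\,F(t)=G_k(\tau,\bar\tau),\qquad C(t)=C_k(\tau,\bar\tau)\equiv2G_0-G_k-G_{-k}.\,}\tag{3.4}$$

To see this, let $W'$ be the evolved operator shifted by $(-2\pi m,-2\pi\bar m)$. It is spacelike to both $V$'s, and $W(t)=Z^kW'Z^{-k}$ by (2.3). A state $O|0\rangle$ lies in a single conformal family, so $ZO|0\rangle=e^{2\pi ih}O|0\rangle$. With $S=e^{2\pi i(L_0-h_V-h_W)}$ we obtain
$$W(t)V|0\rangle=e^{2\pi ikh_W}S^k\,W'V|0\rangle,\qquad VW(t)|0\rangle=e^{2\pi ikh_W}\,W'V|0\rangle.\tag{3.5}$$
Hence $\mathcal NF=\langle W_L'V_R\,S^k\,W_R'V_L\rangle$. For $\mathcal NC$, the insertion $S^k$ is replaced by $2-S^k-S^{-k}$.

The four points are now mutually spacelike, in the cyclic order $V_L,V_R,W_L',W_R'$. The OPE that pairs $W'_R$ with $V_L$ therefore converges [16]. The operator $S$ acts by a phase on each conformal family, and the normalized contribution of a family depends only on the cross ratios. Mapping $(W_L',V_R,V_L,W_R')$ to $(\infty,1,e^{-\tau},0)$ gives (3.3), which proves (3.4).

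For a periodic drive,
$$k=(\rho+\bar\rho)\,n+O(1).\tag{3.6}$$
For the drive (2.4), take equal-time splitting, $\bar I=-I$ and $\bar J=-J$. Since $g_0$ is odd, $m-n=-(\bar m-n)$. Thus $k=2n$ and $\tau=\bar\tau$ for every placement of the operators.

### 3.2 A bound on the OTOC

Put $s=\max(\tau,\bar\tau)$ and $(\tau,\bar\tau)=(\xi s,\bar\xi s)$. We hold the direction $(\xi,\bar\xi)$ fixed and regard $G_k$ and $C_k$ as functions of complex $s$. Step 1 below shows that $G_1$ continues into the upper half plane. We may therefore define the finite number
$$\varepsilon=\max\Big\{\sup_{0<|s|\le1,\ |\arg s|\le\pi/6}|G_0(s)-1|,\quad\sup_{1/2\le|s|\le1,\ \operatorname{Im}s\ge0}|G_1(s)-1|\Big\}.\tag{3.7}$$
It depends on the undriven CFT, the two probes and the direction. The first term measures factorization on the first sheet. The second measures it on the second sheet at cross ratios of order one, before any growth has occurred. This is the analogue of the small parameter in [4], and large-$c$ factorization is the statement that it is small. We do not assume that it is small in this subsection.

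Let $N=4(1+h_V)$. We will prove that for $0<s\le1/4$ and every $k\neq0$,
$$\boxed{\,|F(t)-1|\le\frac{64N\,k^2\varepsilon}{s},\qquad 0\le C(t)\le\frac{17N\,k^2\varepsilon}{s}.\,}\tag{3.8}$$
For $k=0$ one simply has $C=0$ and $|F-1|\le\varepsilon$.

We use one elementary estimate repeatedly. From $1-e^{-z}=z\int_0^1e^{-zr}dr$ we get
$$|1-e^{-z}|\le\frac{|z|}{\operatorname{Re}z}\,(1-e^{-\operatorname{Re}z}).$$
The series for $G_0$ and $C_1$ have non-negative coefficients. Hence, for $\operatorname{Re}s>0$,
$$|G_k(s)|\le\Big(\frac{|s|}{\operatorname{Re}s}\Big)^{4h_V}G_0(\operatorname{Re}s),\qquad |C_1(s)|\le\Big(\frac{|s|}{\operatorname{Re}s}\Big)^{4h_V}C_1(\operatorname{Re}s).\tag{3.9}$$

**Step 1: analytic continuation.** At $(\tau,\bar\tau)=(iu,i\bar u)$, the boundary value of $G_0(\tau,\bar\tau)$ is $\langle W|V(u,\bar u)V(0)|W\rangle$ divided by the vacuum two-point function. The boundary value of $G_0(-\tau,-\bar\tau)$ is the same ratio with the two $V$'s interchanged.

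These agree at spacelike separation. By the edge-of-the-wedge theorem, the two functions continue each other there. For $s=i\sigma$ with $0<\sigma<2\pi$, the point $(\xi s-2\pi i,\bar\xi s)$ has $u=\xi\sigma-2\pi$ and $\bar u=\bar\xi\sigma$, which is spacelike. Thus $G_1$ continues across this segment, and
$$G_1(s)=G_{-1}(-s)\qquad(\operatorname{Re}s<0).\tag{3.10}$$

**Step 2: maximum principle.** Equations (3.9) and (3.10) give $|G_1(s)|\le(1+\varepsilon)(|s|/|\operatorname{Re}s|)^{4h_V}$ for $|s|\le1$.

Take $s_0$ with $\operatorname{Im}s_0\ge0$ and $0<|s_0|\le2/3$, and average over the circle $|s-s_0|=|s_0|/2$. The mean of $\log|s|$ is $\log|s_0|$, and the mean of $\log|\operatorname{Re}s|$ is at least $\log(|s_0|/4)$. Since $\log|G_1|$ is subharmonic, $|G_1(s_0)|\le4^{4h_V}(1+\varepsilon)$.

So $G_1$ is bounded in the upper half of the unit disc and continuous on its boundary away from $0$. On the diameter, $|G_1(s)|\le G_0(|s|)\le1+\varepsilon$. On the arc, $|G_1|\le1+\varepsilon$ by (3.7). Lindelöf's maximum principle extends this bound to the interior. The function $R=1+\varepsilon-G_1$ therefore satisfies
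$$\operatorname{Re}R\ge0,\qquad |R(i/2)|\le2\varepsilon .$$

**Step 3: two consequences of positivity.** The map $z=-(s+1/s)$ sends the half disc to the upper half plane, and $i/2$ to $3i/2$. Pulled back to the diameter, the Poisson kernel of this point is
$$w(s)=\frac3{2\pi}\,\frac{1-s^2}{(1+s^2)^2+9s^2/4},\qquad w(s)\ge\frac9{17\pi}>\frac16\quad\text{for }|s|\le\tfrac12 .$$
For real $0<s\le1$ we have $\operatorname{Re}R(\pm s)=1+\varepsilon-G_0+C_1/2\ge C_1(s)/2$. A non-negative harmonic function dominates the Poisson integral of its boundary values, so
$$\int_0^{1/2}C_1(s)\,ds\le12\,\varepsilon .\tag{3.11}$$

The Schwarz–Pick lemma gives $|d\log|R||\le|dR|/\operatorname{Re}R\le|dz|/\operatorname{Im}z$. Hence $|R|\le2\varepsilon\,e^{D}$, where $D$ is the hyperbolic distance from $z$ to $3i/2$. For $|s|\le1/2$,
$$e^D\le2\cosh D=\frac{2(|z|^2+9/4)}{3\operatorname{Im}z}\le\frac1{\pi w(|s|)\operatorname{Im}s}<\frac2{\operatorname{Im}s}.$$
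It follows that
$$|G_1(s)-1|\le\frac{5\varepsilon}{\operatorname{Im}s}\qquad(|s|\le\tfrac12,\ \operatorname{Im}s>0).\tag{3.12}$$

**Step 4: the commutator at real points.** Write $C_1=\Pi B$, where $\Pi$ is the prefactor in (3.3). The function $B$ is a sum of exponentials with non-negative coefficients, so it is convex. Therefore $B(s)$ is at most its mean over $|s'-s|\le s/N$.

On this interval, monotonicity and concavity of $1-e^{-x}$ give $\Pi(s')\ge(1-1/N)^{4h_V}\Pi(s)\ge\Pi(s)/e$. Using (3.11),
$$C_1(s)\le\frac{N}{2s}\cdot e\cdot12\varepsilon\le\frac{17N\varepsilon}{s}\qquad(0<s\le\tfrac25).\tag{3.13}$$

**Step 5: the OTOC at real points.** Fix $0<s_0\le1/4$ and consider the circle $|s-s_0|=s_0/\sqrt N$. On it, $|s|\le3/8$ and $|\operatorname{Im}s|\le|s|/\sqrt N\le|s|/2$.

On the upper half of the circle we use (3.12). On the lower half we write
$$G_1-1=2(G_0-1)-C_1-(G_{-1}-1),\qquad G_{-1}(s)=G_1(s^*)^* .$$
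The first term is at most $2\varepsilon$, and the last is at most $5\varepsilon/|\operatorname{Im}s|$. By (3.9) and (3.13), the middle term obeys
$$|C_1(s)|\le\Big(\frac{|s|}{\operatorname{Re}s}\Big)^{N-3}\frac{17N\varepsilon}{|s|}\le\frac{17\sqrt{eN}\,\varepsilon}{|\operatorname{Im}s|}.$$
Thus $|G_1-1|\le32\sqrt N\,\varepsilon/|\operatorname{Im}s|$ on the whole circle. The mean of $\log|\operatorname{Im}s|$ there is $\log(s_0/2\sqrt N)$. Subharmonicity gives
$$|G_1(s_0)-1|\le\frac{64N\varepsilon}{s_0}.\tag{3.14}$$

**Step 6: all crossing numbers.** Complex conjugation lets us take $k\ge1$. For $|\zeta|=1$ we have $|\zeta^k-1|\le k|\zeta-1|$. The identity $\zeta^k-1-k(\zeta-1)=(\zeta-1)\sum_{l=0}^{k-1}(\zeta^l-1)$ then gives
$$|\zeta^k-1-k(\zeta-1)|\le\tfrac12k(k-1)\,|\zeta-1|^2 .$$
Apply both inequalities to each term of (3.3), with $\zeta=e^{2\pi iE_j}$. This yields $C_k\le k^2C_1$ and
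$$|G_k-1|\le k\,|G_1-1|+(k-1)\,|G_0-1|+\tfrac12k(k-1)\,C_1 .$$
Inserting (3.7), (3.13) and (3.14) proves (3.8).

### 3.3 The Lyapunov exponent

We now consider the times at which (3.8) applies, and let $\varepsilon$ denote the supremum of (3.7) over the directions visited by the drive. Define the focusing rate
$$\lambda=\limsup_{t\to\infty}\Big(-\frac1t\log\sin\frac{|J_t|}2\Big),\tag{3.15}$$
and define $\bar\lambda$ similarly. These are properties of the classical light rays.

Equation (3.2) implies $\tau\ge\sin(|I|/2)\sin(|J_t|/2)$. Bounded profiles imply $|k|=O(t)$. Hence, for every $\delta>0$,
$$|F(t)-1|\le K_\delta\,\varepsilon\,e^{(\min(\lambda,\bar\lambda)+\delta)t},\tag{3.16}$$
and the same holds for $C(t)$. The constant depends only on $\delta$, $h_V$, the drive and the diamonds.

Take a family of theories with $\varepsilon\to0$ at fixed $h_V$. If $F=1+\varepsilon F_1(t)+o(\varepsilon)$, let $\lambda_{\rm L}$ be the exponential growth rate of $F_1$. Let the scrambling time $t_*$ be the first time at which $|F-1|$ reaches a fixed threshold. Then (3.16) gives
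$$\boxed{\,\lambda_{\rm L}\le\min(\lambda,\bar\lambda),\qquad\liminf_{\varepsilon\to0}\frac{t_*}{\log(1/\varepsilon)}\ge\frac1{\min(\lambda,\bar\lambda)}.\,}\tag{3.17}$$
The second inequality requires no expansion of $F$. We now apply these to the standard protocols.

*Möbius drives with any time dependence.* Let $M_t\in SU(1,1)$ represent $f_t$. Then $\sin(|J_t|/2)\ge\|M_t\|^{-2}\sin(|J|/2)$. It follows that
$$\lambda_{\rm L}\le2\limsup_{t\to\infty}t^{-1}\log\|M_t\| .$$
So twice the matrix Lyapunov exponent of [2] bounds the quantum exponent, for quasi-periodic and random drives as well as periodic ones.

*Periodic drives with general profiles.* If $J$ lies in the basin of an attracting orbit of period $q$ and multiplier $\mu<1$, then $\lambda=-\log\mu/(qT)$. If $\rho$ is irrational, unique ergodicity makes $n^{-1}\log(g^n)'$ converge uniformly to a constant. That constant is zero because $(g^n)'$ has mean one. An irrational rotation number in either sector therefore excludes exponential growth.

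*Unequal horizons.* Consider a two-step modulation of the energy density, so that $\bar v(u)=v(-u)$ and $g=g_1g_2$. Then $\bar g$ is the reflection of $g_1^{-1}g_2^{-1}$, and is conjugate to $g^{-1}$. Suppose $g$ has one attracting and one repelling orbit, with rates $\kappa_a$ and $\kappa_r$. For diamonds inside the basins, $\lambda=\kappa_a$ and $\bar\lambda=\kappa_r$. The two rates coincide for Möbius drives but need not coincide otherwise. In the language of [7], the colder horizon bounds the exponent.

*Chiral drives.* If $\bar v=1$, then $\bar\lambda=0$, and the OTOC cannot grow exponentially however strongly the other sector heats.

The minimum in (3.17) does not depend on which family of light rays crosses $V$. Keeping only the vacuum block of the crossing sector must therefore fail at late times whenever that sector focuses faster.

### 3.4 Saturation at large $c$

Suppose that the only operators with $\bar h=0$ common to $V\times V$ and $W\times W$ are Virasoro descendants of the identity. Let $\mathcal V(\tau)$ be the vacuum block at cross ratio $1-e^{-\tau}$, normalized by $\mathcal V(0)=1$. Then, at any $c$ and for every $k$,
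$$\lim_{\bar\tau\to0}G_k(\tau,\bar\tau)=\mathcal V(\tau-2\pi ik),\tag{3.18}$$
locally uniformly in $\tau>0$.

To prove this, set $\eta=1-e^{-\tau}$ and $\bar\eta=1-e^{-\bar\tau}$, and expand in the direct channel:
$$G_0=\sum_j\langle V|V|j\rangle\langle j|W|W\rangle\,\eta^{h_j}\bar\eta^{\bar h_j}.$$
By Cauchy–Schwarz this converges absolutely for $0<\eta,\bar\eta<1$. Dominated convergence gives $G_0\to\mathcal V(\tau)$ for real $\tau$. It also shows that $G_0$ is bounded for $\bar\tau\le1$ and $\tau$ in a compact interval. Positivity in (3.3) turns this into a locally uniform bound on $\operatorname{Re}\tau>0$. Vitali's theorem then extends the convergence to that half plane, which contains every point $\tau-2\pi ik$.

The limit $\bar\tau\to0$ is reached by shrinking $\bar J$, so that the two $W$'s are split along a light ray. We label the sectors so that $\bar\lambda\ge\lambda$, which means the limit is taken in the sector that focuses faster.

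Now send $c\to\infty$ with $h_V$ and $h_W/c<1/24$ fixed. For real $\tau$ the block tends to [17]
$$\Big[\frac{\alpha\sinh(\tau/2)}{\sinh(\alpha\tau/2)}\Big]^{2h_V},\qquad\alpha=\sqrt{1-24h_W/c}.$$
The function $\mathcal V/\eta^{2h_V}$ inherits convexity and the positivity bound from (3.3). It is therefore locally uniformly bounded, and Vitali's theorem applies again. We obtain
$$F(t)=\left[\frac{\alpha\sinh(\tau/2)}{\sinh\big(\alpha\tau/2+i\pi k(1-\alpha)\big)}\right]^{2h_V},\tag{3.19}$$
with the branch fixed by continuity in $k(1-\alpha)$. To first order in $h_W/c$,
$$F-1=\frac{12h_Vh_W}{c}\Big[(\tau-2\pi ik)\coth\frac\tau2-2\Big]\simeq-\frac{48\pi i\,h_Vh_W}{c}\,\frac k\tau\qquad(\tau\ll1,\ k\ne0).\tag{3.20}$$

Evaluating (3.7) on this correlator gives $\varepsilon$ of order $h_W/c$. So the first inequality in (3.8) is attained up to a constant and one power of $|k|$. For a periodic drive with attracting orbits away from $V$, we have $\tau\sim e^{-\lambda t}$. If $k\neq0$ at late times, then $\lambda_{\rm L}=\lambda=\min(\lambda,\bar\lambda)$.

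For $\tau\ll1$ and $|k|h_W/c\ll1$, equation (3.19) reduces to
$$F\simeq\Big(1+\frac{24\pi i\,k\,h_W}{c\,\tau}\Big)^{-2h_V}.$$
The result of [5, 6] is the case $|k|=1$. When $\rho+\bar\rho\ne0$, which includes all positive profiles, $k$ grows according to (3.6). For periodic Möbius drives, with $\Lambda=c/h_W$, this gives:

| Phase | $1/\tau$ | Growth in [6] | Growth from (3.20) | Scrambling cycle $n_*$ |
|---|---|---|---|---|
| Heating | $e^{\lambda nT}$ | $e^{\lambda nT}$ | $ne^{\lambda nT}$ | $(\log\Lambda-\log\log\Lambda)/\lambda T+O(1)$ |
| Boundary | $n^2$ | $n^2$ | $n^3$ | $\sim\Lambda^{1/3}$ |
| Non-heating | bounded | oscillatory | $n\times$ oscillatory | $\sim\Lambda$ |

For the drive (2.4) and small diamonds at $x_V$ and $x_W$, at late times
$$k=2n,\qquad\tau\simeq\frac{|I|\,|J|\,e^{-4n\phi}}{4\cos^2(x_V/2)\,\sin^2(x_W/2)} .$$
Choosing $|I|\propto|\sin x_V|$ and $|J|\propto|\sin x_W|$ reproduces the spatial profile found in [6], and the exponent $4\phi/T$ also agrees. The growth, however, occurs on both sides of the fixed points. The blocking described in [6–8] is a property of evolutions with bounded $k$, such as a quench by a hyperbolic $sl(2,\mathbb R)$ generator.

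## 4. The holographic picture

Section 3.4 used splitting along a light ray. For general splitting, the OTOC can be evaluated if one assumes the spectrum of Einstein gravity. This section is a leading-order calculation under that assumption, and nothing above depends on it.

Take $h_V,h_W$ fixed and $c$ large. The product $W\times V$ contains two-particle primaries with weights $(h_V+h_W+p,\ h_V+h_W+\bar p)$. Graviton exchange gives them the anomalous dimension $\gamma\simeq-(12/c)\min(p,\bar p)^2$ at large $p,\bar p$ [18]. The operator $S$ acts on them as $e^{i\pi\gamma}$.

Their generalized-free weights factorize between the two sectors. At small $\tau$, the weight of $p$ is proportional to $p^{2h_V+2h_W-1}K_{2h_W-2h_V}(2p\sqrt\tau)$ [19]. Equivalently, $X=\tau p^2$ is distributed as the product of two independent Gamma variables with shapes $2h_V$ and $2h_W$. With $\bar X$ an independent copy, (3.4) becomes
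$$F\simeq\mathbb E\,\exp\Big[-\frac{12\pi ik}{c}\min\Big(\frac X\tau,\frac{\bar X}{\bar\tau}\Big)\Big].\tag{4.1}$$
This is the eikonal amplitude of [20] with its phase multiplied by $k$. Two particles in global AdS$_3$ collide once for each unit of $k$, and their phase shifts add.

Since $\mathbb EX=4h_Vh_W$, the limit $\bar\tau\to0$ reproduces (3.20). In general, the mean of the minimum lies between $\mathbb E\min(X,\bar X)/s$ and $\mathbb EX/s$. The order-$1/c$ term thus scales as $k/\max(\tau,\bar\tau)$ for every splitting, so gravity saturates (3.17). Focusing one sector alone raises the collision energy and the impact parameter together, and the two effects cancel.

## 5. Discussion

The vacuum OTOC of a driven CFT depends on the drive only through $\tau$, $\bar\tau$ and $k$. Unitarity and locality then limit its growth by the slower of the two focusing rates. No temperature or Floquet Hamiltonian is needed to state the bound.

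Equations (3.4) and (3.8) hold in every unitary compact CFT. Their use as a bound on scrambling requires $\varepsilon$ to be small, uniformly over the directions that the drive visits. This is an input, as it is in [4]. Our saturation argument further assumes a large-$c$ family without extra currents, and we do not construct such a family.

Two questions remain. The bound contains $k^2$, while (3.20) contains $|k|$. This leaves the exponent unaffected, but it matters for power-law growth, and we have not determined the optimal power. Also, (3.5) uses the fact that $O|0\rangle$ is an eigenvector of $Z$. A thermal initial state lacks this property and needs a different argument.

## Appendix A. OTOC in the driven Ising CFT

The product $\sigma\times\sigma$ contains the families with $h=0$ and $h=1/2$. On these, $S$ equals $e^{-i\pi/4}$ and $-e^{-i\pi/4}$. Splitting the known four-spin function into these two families gives, for any drive,
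$$F_{\sigma\sigma}=\frac{e^{-i\pi k/4}}{2\,[(1-\eta)(1-\bar\eta)]^{1/8}}\Big[\sqrt{(1+\sqrt\eta)(1+\sqrt{\bar\eta})}+(-1)^k\sqrt{(1-\sqrt\eta)(1-\sqrt{\bar\eta})}\Big].$$
For the energy operator $\mathcal E$, the fusion rules give $F_{\sigma\mathcal E}=(-1)^kG_0$ and $F_{\mathcal{EE}}=G_0$.

At $k=\pm1$ the late-time values are $0,-1,1$, as in [6]. For the drive (2.4), $k=2n$, and they are instead $(-i)^n,1,1$.

The middle value can be checked directly. Under a time translation by $2\pi$, both fermions in $\mathcal E=i\psi\bar\psi$ change sign. After each cycle, $\mathcal E$ is therefore a local operator on the initial slice. It commutes with $\sigma$ at any other point, so the OTOC cannot tend to $-1$.

## Appendix B. Smeared operators

Let $\psi$ and $\chi$ be test functions supported in $I\times\bar I$ and $J\times\bar J$. Then $U^\dagger W(\chi)U=W(\chi_t)$, where $\chi_t(f_t,\bar f_t)=(f_t'\bar f_t')^{h_W-1}\chi$.

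Suppose that $\ell=|J_t|$ and $\bar\ell=|\bar J_t|$ are at most $1/2$. Suppose also that these arcs lie at distance at least $d>0$ from $I$ and $\bar I$, modulo $2\pi$. Let $\hat\chi_t$ be $(\ell\bar\ell)^{1-h_W}\chi_t$, rescaled to the unit square. For an integer $r\ge2h_V+2h_W+2$ we claim
$$\big\|[W(\chi_t),V(\psi)]\,|0\rangle\big\|^2\le K\,\frac{k^2\varepsilon}{\max(\ell,\bar\ell)}\,\|\hat\chi_t\|_{C^r}^2\,\|\psi\|_{C^r}^2 .\tag{B.1}$$
Here $\varepsilon$ is the supremum of (3.7) over all directions, and $K$ depends only on $d,r,h_V,h_W$.

By (3.5), the commutator acting on the vacuum is, up to a phase, the smearing of
$$\Phi=(S^k-1)\,W(u,\bar u)\,V(u',\bar u')|0\rangle$$
with $W$ at its shifted position. This vector is holomorphic for $0<\operatorname{Im}u<\operatorname{Im}u'$ and $0<\operatorname{Im}\bar u<\operatorname{Im}\bar u'$.

Apply Möbius maps of the two discs that move $V$ to the origin, and insert a complete set of states. This gives
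$$\|\Phi\|^2=\frac{C_k(\tau,\bar\tau)}{(4\sinh\operatorname{Im}u\,\sinh\operatorname{Im}\bar u)^{2h_W}\,(4\sinh\operatorname{Im}u'\,\sinh\operatorname{Im}\bar u')^{2h_V}},\qquad1-e^{-\tau}=\frac{\sinh\operatorname{Im}u\,\sinh\operatorname{Im}u'}{|\sin\frac12(u-u'^*)|^2},$$
with the analogous formula for $\bar\tau$. We have used the symmetry of $C_k$ under $V\leftrightarrow W$. Both cross ratios are real and positive, so (3.8) can be used.

Choose the imaginary parts of $(u,\bar u,u',\bar u')$ to be $y(\ell,\bar\ell,1,1)$. For $y$ below some $y_0(d)$, we have $\frac12y^2\max(\ell,\bar\ell)\le s\le\frac14$. Therefore
$$(\ell\bar\ell)^{h_W}\|\Phi\|\le K'\,|k|\,\Big(\frac{\varepsilon}{\max(\ell,\bar\ell)}\Big)^{1/2}y^{-1-2h_V-2h_W}.$$

In the rescaled variables, all four imaginary parts equal $y$. If a holomorphic function is bounded by $Ay^{-M}$ along such a direction, its boundary value is bounded by a constant times $A$ times the $C^{M+1}$ norm of the test function. This is the estimate in the proof of Theorem 3.1.15 of [21]. Applying it with $M=r-1$ to inner products of $\Phi$ with unit vectors proves (B.1).

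Finally, take a periodic drive for which the closures of $J$ and $\bar J$ lie in the basins of hyperbolic attracting orbits away from $V$. Smooth linearization near those orbits shows that $\hat\chi_t$ stays bounded in $C^r$. The squared commutator of the smeared operators is then at most a constant times $\varepsilon\,n^2e^{\min(\lambda,\bar\lambda)nT}$.
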